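\documentclass[twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\def\sasoglu{{\c S}a{\c s}o{\u g}lu}

\title{A Short Proof of the Criterion for Source and Channel Polarization over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mori and Tanaka proved that a matrix over a finite field with a non-identity standard form polarizes every source exactly when the entries of that form generate the field.
A short and self-contained proof of this theorem is given.
It rests on one observation about three independent random variables: if no entropy is gained by adding a generator times one of them to another, then they are all constant or all uniform.
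Compactness of the probability simplex and the chain rule turn this observation into polarization.
Bhattacharyya parameters, symmetric channels and topologies on spaces of channels are not needed.
\end{abstract}

\section{Introduction}
\IEEEPARstart{P}{olarization} of binary channels and sources by a $2\times2$ matrix was discovered by Ar{\i}kan~\cite{arikan09}, \cite{arikan10}.
It was extended to prime fields by \sasoglu\ et al.~\cite{sta} and to larger binary matrices by Korada et al.~\cite{ksu}.
Mori and Tanaka~\cite[Theorem 14]{mt} then determined, for every finite field, which matrices polarize all sources.
Their proof, the only one of the full statement known to us, has four stages.
It reduces sources to symmetric channels, compares the entropy with the Bhattacharyya parameter, bounds the change of entropy by means of the cutoff rate, and propagates estimates among $q-1$ directional Bhattacharyya parameters, where $q$ is the size of the field.

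More direct arguments are known in other settings.
Over prime fields, \sasoglu~\cite[Ch.~4]{sasoglu} and Guruswami and Velingker~\cite{gv} estimate the entropy of a sum of independent variables and average the estimate over the side information.
The work closest to ours is Nasser's proof of multilevel polarization for Ar{\i}kan's transform on an abelian group~\cite{nasser}.
He identifies, through their supports, the distributions whose sum gains no entropy.
He then uses weak-$*$ compactness of a space of measures on the simplex, together with continuity of the transform on that space.
These results do not cover the criterion for non-prime fields.

The contribution of this paper is a proof of the whole criterion from three short lemmas.
The plan of combining an equality case with compactness is that of~\cite{nasser}, and the averaging is that of~\cite{sasoglu}, \cite{gv}.
Reductions of a large matrix to two coordinates appear in~\cite{ksu}, \cite{mt}, \cite{bgnrs}.
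What we add is the use of \emph{three} independent copies of the source.
The third copy forces the supports in the equality case to coincide and to form an ideal of the field, so that compactness is needed only in finite dimension.
We also read the coefficients from the inverse matrix, which lets the reduction apply to any source without symmetrization.
No result of the papers above is used in the proof.

Sections~\ref{sec:prelim} and~\ref{sec:polar} fix the notation and define polarization.
The theorem is stated in Section~\ref{sec:main}.
Section~\ref{sec:sum} contains two lemmas on the entropy of sums, and the theorem is proved in Section~\ref{sec:proof}.
Section~\ref{sec:summary} is a summary.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\F_q$ is a finite field of characteristic $p$, and $\F_q^\times$ is the set of its non-zero elements.
The smallest subfield containing a set $A$, or the entries of a matrix $G$, is written $\F_p(A)$ or $\F_p(G)$.
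Every element of $\F_p(A)$ is a sum of (possibly empty) products of elements of $A$, because such sums form a subring and a subring of a finite field is a field.
We write $u_i^j$ for the row vector $[u_i,\dotsc,u_j]$, which is empty if $j<i$, and $\Delta_q$ for the simplex of distributions on $\F_q$.
Logarithms are to the base $q$, so that the entropy maps $\Delta_q$ continuously to $[0,1]$.

A \emph{source} is a pair $(X,Y)$ of random variables, with $X$ in $\F_q$ and $Y$ in an arbitrary alphabet, discrete or not.
It is a \emph{channel} if $X$ is uniform.
The a posteriori distribution $P_{X\mid Y}(\cdot\mid Y)$ is a random point of $\Delta_q$, whose expected entropy is $H(X\mid Y)$.
Independent copies of $(X,Y)$ are denoted by $(X_0,Y_0),(X_1,Y_1),\dotsc$.

\section{Source and channel polarization}\label{sec:polar}
Let $G$ be an invertible $\ell\times\ell$ matrix over $\F_q$, with rows and columns numbered from $0$.
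\begin{definition}[Basic transform]
Put $U_0^{\ell-1}:=X_0^{\ell-1}G^{-1}$.
The \emph{children} of $(X,Y)$ under $G$ are the sources
\begin{equation*}
(X^{(i)},Y^{(i)}):=(U_i,(U_0^{i-1},Y_0^{\ell-1})),\quad 0\le i<\ell.
\end{equation*}
\end{definition}
Draw $B_1,B_2,\dotsc$ independently and uniformly from $\{0,\dotsc,\ell-1\}$.
Starting from $(X,Y)$, pass at step $n$ to the $B_n$-th child of the current source.
Let $H_n$ be the conditional entropy of the source reached after $n$ steps, regarded as a function of $B_1,\dotsc,B_n$.
By the chain rule, the conditional entropies of the children add up to $H(U_0^{\ell-1}\mid Y_0^{\ell-1})=\ell H(X\mid Y)$.
Thus $\{H_n\}$ is a martingale in $[0,1]$, and it converges almost surely and in $L^1$ to a limit $H_\infty$.
\begin{definition}[Polarization]
The matrix $G$ \emph{polarizes} $(X,Y)$ if $H_\infty\in\{0,1\}$ almost surely.
\end{definition}
In that case $\Pr(H_\infty=1)=\E[H_\infty]=H(X\mid Y)$, so this agrees with the definition in~\cite{mt}.

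\section{Standard forms and main theorem}\label{sec:main}
We use the notion of standard form of~\cite[Sec.~IV]{mt}.
Two sources $(X,Y)$ and $(X',Y')$ are \emph{equivalent} if, for some $r\in\F_q^\times$, the a posteriori distributions of $(rX,Y)$ and $(X',Y')$ have the same law once points of $\Delta_q$ that differ by a translation of $\F_q$ are identified.
Scaling and translation preserve entropy, so equivalent sources have the same conditional entropy.
\begin{definition}[Standard form]
A lower triangular matrix $\bar G$ with unit diagonal is a \emph{standard form} of $G$ if, for every source and every $i$, the $i$-th children under $G$ and under $\bar G$ are equivalent.
\end{definition}
For example, Gaussian elimination produces a standard form $RG\Pi$, with $R$ upper triangular and $\Pi$ a permutation matrix.
Here $\Pi$ only relabels the copies, while $R$ only scales $U_i$ and shifts it by a function of $U_0^{i-1}$.

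\begin{theorem}[Mori and Tanaka~\cite{mt}]\label{thm:main}
Let $G$ be an invertible matrix over $\F_q$ that has a standard form other than the identity.
Then the following conditions are equivalent.
\begin{itemize}
\item[(a)] $G$ polarizes every source.
\item[(b)] Every standard form $\bar G$ of $G$ satisfies $\F_p(\bar G)=\F_q$.
\item[(c)] Some standard form $\bar G$ of $G$ satisfies $\F_p(\bar G)=\F_q$.
\end{itemize}
\end{theorem}

\section{Entropy of weighted sums}\label{sec:sum}
In this section, $A$ is a non-empty subset of $\F_q^\times$ with $\F_p(A)=\F_q$.
For independent random variables $V,V'$ in $\F_q$ and $a\in\F_q$,
\begin{equation}\label{eq:gain}
H(V+aV')\ge H(V+aV'\mid V')=H(V),
\end{equation}
with equality if and only if $V+aV'$ is independent of $V'$.

\begin{lemma}\label{lem:three}
Let $V_0,V_1,V_2$ be independent random variables in $\F_q$ such that $H(V_i+aV_j)=H(V_i)$ for all $i\ne j$ and all $a\in A$.
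Then they are all constant or all uniform.
\end{lemma}
\begin{IEEEproof}
After adding constants, we may assume that the support $T_i$ of each $V_i$ contains $0$.
Let $i\ne j$ and $a\in A$.
Since $V_i+aV_j$ is independent of $V_j$, its distributions given $V_j=t$ and given $V_j=0$ agree for every $t\in T_j$. That is,
\begin{equation}\label{eq:shift}
V_i+at\ \text{ is distributed as }\ V_i\quad\text{for all } t\in T_j.
\end{equation}
Hence $aT_j\subseteq T_i+aT_j=T_i$.
Exchanging $i$ and $j$ shows that $|T_i|=|T_j|$, so $aT_j=T_i$.
Any two of the supports therefore equal $a$ times the third, and all three are the same set $T$.

Now $T+T=T$, and $aT=T$ for all $a\in A$.
Thus $cT\subseteq T$ whenever $c$ is a sum of products of elements of $A$, that is, for every $c\in\F_q$.
So $T=\{0\}$ or $T=\F_q$.
In the first case the variables are constant, and in the second they are uniform by~\eqref{eq:shift}.
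\end{IEEEproof}

\begin{remark}
Two variables would not suffice.
Take $A=\{a\}\subset\F_9$ with $a^2=-1$, and let $V_0$ and $V_1$ be uniform on $\F_3$ and on $a\F_3$, respectively.
\end{remark}

For a source $(X,Y)$ and $a\in\F_q$, define the entropy gain
\begin{equation*}
D_a(X,Y):=H(X_0+aX_1\mid Y_0,Y_1)-H(X\mid Y).
\end{equation*}

\begin{lemma}\label{lem:gain}
For every $\epsilon>0$ there is $C>0$ such that every source, with $h:=H(X\mid Y)$, satisfies
\begin{equation*}
h(1-h)\le\epsilon+C\sum_{a\in A}D_a(X,Y).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
For independent $V_0,V_1,V_2$, the quantities
\begin{align*}
f&:=H(V_0)\bigl(1-H(V_1)\bigr),\\
g&:=\sum_{a\in A}\sum_{i\ne j}\bigl[H(V_i+aV_j)-H(V_i)\bigr]
\end{align*}
are continuous functions of the triple of distributions, which ranges over $\Delta_q^3$.
Every term of $g$ is non-negative by~\eqref{eq:gain}, so $g=0$ implies $f=0$ by Lemma~\ref{lem:three}.
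Hence there is $\delta>0$ such that $g\ge\delta$ on the compact set $\{f\ge\epsilon\}$.
Since $f\le1$, it follows that
\begin{equation*}
f\le\epsilon+g/\delta\quad\text{on all of }\Delta_q^3.
\end{equation*}
Given $Y_0^2$, the variables $X_0,X_1,X_2$ are independent with distributions $P_{X\mid Y}(\cdot\mid Y_i)$, $i=0,1,2$.
Evaluate the last inequality at this random triple and take expectations.
We have $\E[f]=h(1-h)$ because $Y_0$ and $Y_1$ are independent, and $\E[g]=6\sum_{a\in A}D_a(X,Y)$ because there are six ordered pairs $(i,j)$.
So $C:=6/\delta$ works.
\end{IEEEproof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Sketch}
Since $G$ has a standard form, (b) implies (c).
Section~\ref{subsec:nec} shows that (a) implies (b): a proper subfield gives a channel whose entropy never changes.
Section~\ref{subsec:suf} shows that (c) implies (a): the gains in Lemma~\ref{lem:gain} are bounded by the increments of the martingale, which tend to zero.

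\subsection{Necessity}\label{subsec:nec}
We use the familiar obstruction from an additive subgroup~\cite{sta}, \cite{mt}.
Suppose that $K:=\F_p(\bar G)\ne\F_q$ for a standard form $\bar G$ of $G$.
Call a source \emph{flat} if, for some fixed $r\in\F_q^\times$, its a posteriori distribution is almost surely uniform on an additive coset of $rK$.
A flat source has conditional entropy $\log|K|\in(0,1)$, and any source equivalent to it is flat.

Let $(X,Y)$ be flat.
Given $Y_0^{\ell-1}$, the vector $X_0^{\ell-1}$ is uniform on a coset of $(rK)^\ell$.
The same holds for $X_0^{\ell-1}\bar G^{-1}$, because an invertible matrix over $K$ maps $(rK)^\ell$ onto itself.
The coordinates of this vector are thus conditionally independent and uniform on cosets of $rK$.
Hence the children under $\bar G$ are flat, and so are the equivalent children under $G$.

Now let $X$ be uniform on $\F_q$ and let $Y$ be the coset $X+K$.
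This channel is flat, so $H_n=\log|K|$ for all $n$, and it is not polarized.

\subsection{Sufficiency}\label{subsec:suf}
The following lemma connects the matrix with the gains $D_a$.
\begin{lemma}\label{lem:chain}
Let $\bar G$ be lower triangular with unit diagonal, and let $a$ be an entry of $\bar G^{-1}$ below the diagonal.
If a source $(X,Y)$ has conditional entropy $h$ and its children under $\bar G$ have conditional entropies $h_0,\dotsc,h_{\ell-1}$, then
\begin{equation*}
D_a(X,Y)\le\sum_{i=0}^{\ell-1}|h_i-h|.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Write $L:=\bar G^{-1}$, $a=L_{jk}$ with $j>k$, and $\mathbf{Y}:=Y_0^{\ell-1}$.
The matrix $L$ is also lower triangular with unit diagonal, so
\begin{equation}\label{eq:tri}
U_m=X_m+\sum_{i>m}L_{im}X_i,\quad 0\le m<\ell.
\end{equation}
Conditioning on all $X_i$ other than $X_k$ and $X_j$ gives
\begin{equation*}
H(U_k\mid\mathbf{Y})\ge H(X_k+aX_j\mid Y_k,Y_j)=h+D_a(X,Y).
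\end{equation*}
By~\eqref{eq:tri}, $U_k$ is a function of $X_k^{\ell-1}$, and once $X_k^{\ell-1}$ is given, $U_0^{k-1}$ and $X_0^{k-1}$ determine each other.
Hence
\begin{equation*}
H(U_0^{k-1}\mid U_k,\mathbf{Y})\ge H(X_0^{k-1}\mid X_k^{\ell-1},\mathbf{Y})=kh.
\end{equation*}
The two left-hand sides add up to $H(U_0^k\mid\mathbf{Y})=h_0+\dotsb+h_k$.
Therefore $D_a(X,Y)\le\sum_{i=0}^k(h_i-h)$.
\end{IEEEproof}

Let $\bar G$ be as in (c).
We may assume that it is not the identity: otherwise $q=p$, and the non-identity standard form in the hypothesis satisfies (c) as well.
The set $A$ of non-zero entries of $\bar G^{-1}$ below the diagonal is then non-empty.
A matrix and its inverse generate the same field, so $\F_p(A)=\F_q$.

Fix $\epsilon>0$.
By Lemmas~\ref{lem:gain} and~\ref{lem:chain}, every source satisfies
\begin{equation*}
h(1-h)\le\epsilon+C|A|\sum_{i=0}^{\ell-1}|h_i-h|,
\end{equation*}
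where $C$ does not depend on the source.
Since $\bar G$ is a standard form of $G$, the $h_i$ are also the conditional entropies of the children under $G$.
Apply the inequality to the source reached after $n$ steps, and average over $B_1,\dotsc,B_n$, to obtain
\begin{equation*}
\E[H_n(1-H_n)]\le\epsilon+C|A|\ell\;\E\bigl[|H_{n+1}-H_n|\bigr].
\end{equation*}
As $H_n\to H_\infty$ in $L^1$, letting $n\to\infty$ gives $\E[H_\infty(1-H_\infty)]\le\epsilon$.
Since $\epsilon$ was arbitrary, $H_\infty\in\{0,1\}$ almost surely.
Thus (a) holds, and Theorem~\ref{thm:main} is proved.

\section{Summary}\label{sec:summary}
The criterion of Mori and Tanaka has been proved for all finite fields, all matrix sizes and arbitrary side information, from elementary properties of entropy, compactness of $\Delta_q^3$ and the martingale convergence theorem.
In the proof of sufficiency, the condition $\F_p(\bar G)=\F_q$ has a single role: it makes the common support in Lemma~\ref{lem:three} an ideal of $\F_q$.
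Like the criterion itself, the argument is qualitative; the speed of polarization is the subject of a separate theorem in~\cite{mt}.

\end{document}
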